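\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Moves for positive flow-spines and contact $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\Int}{\mathrm{Int\,}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
\newcommand{\PP}{\mathcal P}

\begin{document}

\begin{abstract}
Ishii, Ishikawa, Koda and Naoe showed that a positive flow-spine of a closed, oriented $3$-manifold determines a contact structure, and that every contact structure arises in this way. We prove that two positive flow-spines determine isotopic contact structures if and only if they are related by two explicit local moves, each of which changes the number of vertices by one. As a corollary, closed contact $3$-manifolds correspond bijectively to a class of Gauss words modulo two rewriting rules.
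\end{abstract}

\maketitle

\section{Introduction}

A {\it flow-spine} of a closed, connected, oriented $3$-manifold $M$ is a branched simple spine $P$ transverse to a non-singular flow that is trivial on the ball $M\setminus P$~\cite{Ish86}. Such a flow is said to be {\it carried} by $P$. The vertices come in two mirror types, $\ell$ and $r$, and $P$ is {\it positive} if it has vertices and none of them is of $r$-type. Ishii, Ishikawa, Koda and Naoe proved that a positive flow-spine $P$ carries a Reeb flow, and that the isotopy class $\xi_P$ of the corresponding contact structure depends only on $P$~\cite{IIKN1}. In~\cite{IIKN2} they proved that the map $P\mapsto\xi_P$ is surjective, and raised the problem of finding moves that turn it into a bijection. The difficulty they point out is that most known moves of flow-spines~\cite{Ish92, BP97, EI05} create vertices of $r$-type. This paper solves that problem.

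The singular set of $P$ is an oriented immersed circle. It passes through each vertex $k$ twice, once as the lower branch and once as the upper branch. We record these passages by letters $u_k$ and $o_k$ and obtain a cyclic word, which determines a positive flow-spine up to homeomorphism. Consider the following two operations.
\begin{itemize}
\item[(I)] For distinct vertices $a,b,c$, replace three subwords as follows:
\[
 (o_au_b,\ \ u_au_c,\ \ o_co_b)\ \longrightarrow\ (u_bo_a,\ \ u_a,\ \ o_b).
\]
\item[(II)] If $u_ko_ku_c$ or $o_cu_ko_k$ is a subword and $c\ne k$, delete $u_c$ and $o_c$.
\end{itemize}
Both are modifications of $P$ inside a ball, see Section~\ref{secmoves}. We call two positive flow-spines of $M$ {\it equivalent} if they are related by isotopies, these moves and their inverses. Every spine in such a sequence is a positive flow-spine.

\begin{theorem}\label{main}
Two positive flow-spines $P$ and $P'$ of a closed, connected, oriented $3$-manifold are equivalent if and only if $\xi_P$ and $\xi_{P'}$ are isotopic.
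\end{theorem}

Thus the isotopy classes of contact structures on $M$ correspond bijectively to the equivalence classes of positive flow-spines of $M$. Forgetting the embedding, we get a presentation of all closed contact $3$-manifolds by words, see Corollary~\ref{cor}.

On the dual ordered triangulation, move~(I) is the Pachner move that corresponds to the pentagon equation. Theorem~\ref{main} is therefore a contact counterpart of the Matveev--Piergallini theorem~\cite{Mat03}. Calculi of this kind are known for homotopy classes of flows and for $3$-manifolds~\cite{Ish92, BP97, GKS26}. Kegel, Stenhede and V\'ertesi recently found a complete set of moves for contact surgery diagrams~\cite{KSV26}. Their moves involve whole components of a surgery link and classify up to contactomorphism. Ours take place in balls and classify up to isotopy.

Like the proof in~\cite{KSV26}, ours relies on the Giroux correspondence. We turn a positive flow-spine into an open book by attaching a band at each vertex. In the other direction, we stack many copies of a page and cut each of them into a disk. Stacked pages are also used in~\cite{IIKN2}. Our way of joining the disks is analogous to Matveev's arch construction~\cite{Mat03}, and we compare cutting systems by Hatcher's surgery on arcs~\cite{Hat91}. The main work is to realize all these changes by the two moves.

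Section~2 fixes the notation and describes the moves. In Section~3 we derive larger deformations from them, and in Section~4 we construct positive flow-spines from an open book. Theorem~\ref{main} is proved in Section~5.

\section{Preliminaries}

\subsection{Contact $3$-manifolds}

Contact structures are positive and cooriented. We use the following two theorems.

\begin{theorem}[{\cite[Theorem 1.1]{IIKN1}}]\label{thmIIKN}
Every positive flow-spine carries the Reeb flow of a contact form, and any two such forms define isotopic contact structures.
\end{theorem}

\begin{theorem}[\cite{Gir02}, see \cite{BHH23, LV24}]\label{thmG}
An open book of $M$ supports a unique contact structure up to isotopy, and every contact structure is supported by an open book. Two open books of $M$ support isotopic contact structures if and only if they are related by isotopies, positive stabilizations and their inverses.
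\end{theorem}

Here a positive stabilization is the plumbing of a positive Hopf band along a properly embedded arc in a page.

\subsection{Flow-spines and sections}

As in~\cite{Ish86}, we describe flow-spines by transverse surfaces, but we allow surfaces other than disks. The flow is pictured as going upward.

\begin{definition}
A {\it section} of a non-singular flow on $M$ is a compact embedded transverse surface $S$, without closed components, whose interior meets every forward and backward half-orbit. A {\it crossing} is an orbit segment that meets $S$ only in its two endpoints, both of which lie on $\partial S$. We assume general position, so there are finitely many crossings and they are disjoint. The section is {\it positive} if each crossing has positive coordinates $(x,y,z)$, with flow $\partial/\partial z$, in which the lower sheet projects to $\{y\ge0\}$ and the upper sheet to $\{x\le0\}$.
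\end{definition}

All sections below are positive. We orient $\partial S$ so that $S$ is on its left as seen from above. The lower and upper ends of a crossing $k$ are the {\it letters} $u_k$ and $o_k$. They divide $\partial S$ into {\it edges}.

Remove the interior of a thin flow neighborhood $S\times[-\varepsilon,\varepsilon]$ from $M$, and collapse the remaining orbit segments to points. This gives a branched simple polyhedron $P(S)\subset M$ whose vertices and edges are the crossings and edges of $S$. Positivity says that the vertices are of $\ell$-type. We identify sections, possibly of different flows, whose polyhedra are isotopic. A positive flow-spine is then the same as a disk section with at least one crossing. We write $[S]$ for its equivalence class.

Three germs of regions, called {\it wings}, meet along an edge $e$. The upper wing $e^+$ lies above the sheet bounded by $e$, the lower wing $e^-$ lies below it, and the outer wing $e^0$ lies to the right of $e$. Let $f,f'$ be the edges entering and leaving $u_k$, and let $g,g'$ be those entering and leaving $o_k$. The six corners at $k$ join the wings in the pairs
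\begin{equation}\label{corners}
 f^-f'^-,\quad g^+g'^+,\quad f^+g'^-,\quad f^0g^-,\quad f'^+g'^0,\quad f'^0g^0 .
\end{equation}
Reversing the flow preserves positivity, reverses the words and interchanges $u$ and $o$. The statement obtained from another in this way is called its {\it dual}.

Flowing the edges down until they land on $S$ gives an oriented graph in $S$, the {\it floor graph}. Its dual is the {\it ceiling graph}. At each crossing, $f$ and $g$ merge into $f'$ in the floor graph, while $g'$ starts from $\partial S$. Hence each component of the floor graph consists of one cycle and of trees flowing into it from $\partial S$.

Suppose that $S$ is a disk with crossings. Then every component reaches $\partial S$, so all regions are disks. No tree lies inside a cycle, so a cycle enters all its vertices through $f$ or all through $g$. The first case is impossible because the word contains $o$-letters. Thus every cycle consists of edges $u_{k_1}o_{k_2},u_{k_2}o_{k_3},\dots,u_{k_m}o_{k_1}$ and bounds a region. The ceiling graph has the same cycles.

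It also follows that local modifications can be computed on words. Suppose that two positive flow-spines agree outside a ball, meet its boundary in a connected graph, and have the same subwords inside. Then they cut the ball into cells in the same way, so they are isotopic by the Alexander trick. We use this without further mention.

A crossing $k$ is a {\it curl} if $u_ko_k$ is an edge and bounds a monogon. This edge is the {\it loop} of the curl, and we abbreviate the subword $u_ko_k$ to $*$.

At any other crossing we can attach a {\it corner band}. This is a small band, transverse to the flow, that climbs from the lower sheet to the upper sheet through the quadrant $\{x>0,\,y<0\}$ and leaves a hole at the origin. It creates no crossing, turns $k$ into a curl, and joins $g$ to $f'$ along its outer side. If the band is enlarged to the whole quadrant, except for the hole, we obtain the {\it model curl}.

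A proper arc of $S$ with ends inside edges has an {\it upper image} and a {\it lower image} in $P(S)$, obtained by pushing it up and down. By changing the flow in $S\times[-\varepsilon,\varepsilon]$, we can isotope these two copies of the arc independently, rel endpoints. A family of disjoint arcs is {\it clean} if, after such a change, all their images are mutually disjoint and have their interiors in regions. Cutting $S$ along a clean family gives a section with the same crossings. The cocore of a corner band is an example.

\subsection{The moves}\label{secmoves}

For move~(I), take three horizontal sheets $\{y\ge-x\}$, $\{y\ge t\}$, $\{y\ge x\}$ in a flow box, listed from bottom to top, and let $t$ decrease from $1$ to $-1$. The crossing $c$ of the top and bottom sheets is then hidden by the middle one.

For move~(II), put the sheet $\{x\ge t\}$ below the model curl and let $t$ increase from $-1$ to $1$. This deletes $c$ from $o_cu_ko_k$. The other case is dual.

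The moves can be applied to a positive flow-spine whenever their subwords occur. Indeed, by~\eqref{corners} the three edges in~(I) bound a triangle and the edge $u_ko_k$ in~(II) bounds a monogon, so the spine agrees locally with the model.

The inverse of~(I) can be applied to every edge $u_bo_a$ with $a\ne b$, by extending the upper sheet of $b$ along this edge by a thin finger. The inverse of~(II) can be applied along any arc in a region from an outer wing $e^0$ to the outer wing of the edge entering a curl. One extends the sheet of $e$ by a finger along the arc and under the curl. Dually, the arc may end at the edge leaving a curl. In particular, $*$ can always be replaced by $*\,*$.

\begin{lemma}\label{sound}
If $P$ and $P'$ are equivalent then $\xi_P=\xi_{P'}$.
\end{lemma}

\begin{proof}
The fingers just described can be added without changing the flow. Hence a Reeb flow carried by a spine is still carried after an inverse move. Now apply Theorem~\ref{thmIIKN}.
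\end{proof}

\section{Deformations generated by the moves}

\subsection{Three tangles}\label{sectangles}

Consider $n$ parallel sheets, numbered from bottom to top, with slightly offset boundaries. We call the offset {\it rising} if higher sheets extend further out, and {\it falling} if lower sheets do.

A rising family $\{x\le i\}$ over a falling family $\{y\ge j\}$, where $1\le i,j\le n$, forms a {\it grid} of $n^2$ crossings $ij$. Attach corner bands at the crossings $jj$. The grid then separates into two tangles with $n$ strands each, whose $j$-th strands read
\[
 H:\ \ o_{j1}\cdots o_{j,j-1}\,u_{j+1,j}\cdots u_{nj},
 \qquad
 K:\ \ u_{1j}\cdots u_{jj}\,o_{jj}\cdots o_{jn}.
\]
The tangle $H$ changes a rising offset into a falling one. The tangle $K$ changes a falling offset into a rising one. If the $j$-th band is enlarged to the quadrant $\{x>j,\,y<j\}$ for each $j$, only $K$ remains. It lies on $n$ disjoint sheets which, far from the origin, are parallel copies of the model curl.

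Parallel copies of the model curl with falling offset throughout form a third tangle $L$. Its first strand reads $*\,o_{12}\cdots o_{1n}$, and its $j$-th strand reads $u_{1j}$ for $j\ge2$.

\begin{lemma}\label{tangles}
The following changes of a positive flow-spine are equivalences.
\begin{itemize}
\item[(1)] Suppose that $u_1\cdots u_n$ is a subword and that $o_i$ immediately precedes the $i$-th strand of a tangle $H$, for each $i$. Delete the crossings $2,\dots,n$ and move $o_1$ to the end of the first strand.
\item[(2)] Replace $KH$ by $L$, or replace any occurrence of $L$ by $KH$.
\item[(3)] Suppose that $*\,o_2\cdots o_nu_c$, \ $o_co_{2'}\cdots o_{n'}$ and $u_ju_{j'}$ $(2\le j\le n)$ are subwords. Delete the crossings $c,2',\dots,n'$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Apply (I) with $(a,b,c)=(1,\,i1,\,i)$ for $i=2,\dots,n$.

(2) We use induction on $n$, the case $n=1$ being trivial. Apply (1) to the strands $2,\dots,n$ and the crossings $21,\dots,n1$. Then apply the induction hypothesis to these strands. The first strand, the second strand and the strands $j\ge3$ now read
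\[
 *\,o_{12}\cdots o_{1n}u_{21},\qquad
 u_{12}u_{22}o_{22}\cdots o_{2n}o_{21},\qquad u_{1j}u_{2j}.
\]
Apply (I) with $(a,b,c)=(1j,\,21,\,2j)$ for $j=n,\dots,2$. Now $u_{21}$ follows the curl, and (II) gives $L$. The last step can be reversed at any occurrence of $L$, using an arc across the corner $f'^0g^0$ of the crossing $12$. The other steps can then be reversed as well.

(3) The subwords $*\,o_2\cdots o_n$ and $u_2,\dots,u_n$ form a tangle $L$. Replace it by $KH$. The dual of (1) deletes all of $c,2',\dots,n'$ except the last, whose $u$-letter moves to the beginning of the $n$-th strand of $H$. There it follows the curl $nn$, so (II) deletes it. Finally, replace $KH$ by $L$.
\end{proof}

By (1), its dual and their inverses, sliding a tangle $H$ along parallel strands, over or under other strands, is an equivalence.

\subsection{Normal form}

A point of an edge is {\it backward good} if it lies on a loop, or if going backward from it one reaches a curl after passing only $o$-letters. The dual notion is {\it forward good}. A crossing is {\it good} if the edge entering its $o$-letter is backward good. Attaching corner bands preserves these properties.

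\begin{definition}
A section is {\it normal} if the word of each boundary circle is a non-empty cyclic product of {\it segments} of the form $*\,o\cdots o\,u\cdots u$, where either run may be empty. Each segment has one {\it middle edge}, which leads from an $o$-letter to a $u$-letter.
\end{definition}

\begin{lemma}\label{normal}
Every positive flow-spine is equivalent to a normal one with at least two curls.
\end{lemma}

\begin{proof}
The inverse of (I), applied to an edge of a cycle of the floor graph, shortens this cycle and leaves the others unchanged. So we may assume that all cycles are loops. Call the crossing whose letter precedes $o_a$ the predecessor of $a$. Taking predecessors means going backward in the ceiling graph, so it always leads to a good crossing.

Suppose that some crossing is not good. Then there is one, say $a$, whose predecessor $b$ is good. The letter before $o_a$ must be $u_b$, and $b$ is not a curl. Take the maximal subword $*\,o\cdots o$ containing $o_b$. Together with the corresponding $u$-letters it is a tangle $L$, which we replace by $KH$. All crossings of $KH$ are good, and $o_a$ now follows a strand of $KH$. Move $o_a$ backward past the final $u$-letters of this strand by inverses of (I). This makes $a$ good.

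The crossings created in this process are good, and good crossings stay good. The predecessor of each remaining crossing is either unchanged or good. Hence we can repeat the step until all crossings are good, which means that the spine is normal. Finally we double a curl.
\end{proof}

\subsection{Tongues}

Let $S$ be a disk section with crossings, and let $E\subset\Int S$ be a disk bounded by two arcs $\sigma$ and $\tau$. Suppose that $\sigma$ lies in an edge $e$ of the floor graph, with $E$ on its right. Suppose also that the floor graph crosses $\tau$ transversely and always into $E$. Lower the sheet of $e$ along $\sigma$ until it is just above $S$, and attach to it a parallel copy of $E$. We call this copy a {\it tongue}. The new crossings lie along $\tau$, and the new section is positive.

\begin{lemma}\label{tongue}
Attaching a tongue is an equivalence.
\end{lemma}

\begin{proof}
We first simplify the floor graph in $E$. Let $u_bo_a$, with $a\ne b$, be an edge contained in $\Int E$. The inverse of (I) can be applied to it with or without the tongue, so we are free to apply it. In $E$ it replaces the vertices $b,a$ by $a,c$, joined by the edge $u_au_c$. It changes neither $\tau$ nor the number of vertices in $E$.

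Use such moves first to shorten each cycle in $E$ to a loop. Then use them where $u_a$ belongs to the run of $u$-letters in $E$ leading into a curl. Each such move lengthens that run, so the process ends. Each component of the graph in $E\setminus\sigma$ is now a subword $u_1\cdots u_m*$, with $m+1$ edges coming in through $\tau$. These are the edge $t_0$ entering the subword and the edges $t_i$ entering $o_i$. Their counterclockwise order is $t_0,t_1,\dots,t_m$.

By planarity, the incoming edges of some component are consecutive along $\tau$. Then $\tau$ passes under them in the order
\[
 t_{i+1},\dots,t_m,\ t_0,\ t_1,\dots,t_i
\]
for some $i$. Let $c$ be the crossing of $\tau$ with $t_0$, and let $j'$ be its crossing with $t_j$ for $j\ge1$. For $j=1,\dots,i$ in turn, apply (I) to the subwords $o_cu_j$, $u_cu_{j'}$, $o_{j'}o_j$. This leaves
\[
 o_cu_{i+1}\cdots u_m*,\qquad u_{(i+1)'}\cdots u_{m'}u_c,\qquad o_{j'}o_j\quad(j>i).
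\]
The dual of Lemma~\ref{tangles}(3) deletes $c$ and the remaining $j'$. We have thus pulled $\tau$ across one component. When no component is left, the tongue can be retracted by an isotopy.
\end{proof}

\subsection{Exchange of cutting arcs}

The next proposition produces a non-local change from the local moves.

\begin{proposition}\label{exchange}
Let $X$ be a section that is an annulus, and let $\delta,\delta'$ be a clean pair of arcs, each joining its two boundary circles. Let $p,p'$ be their ends on one circle $A$, and suppose that these lie on different edges. Suppose that $p$ is backward good, that $p'$ is forward good, and that the paths from them to the curls lie in the arc of $A$ from $p'$ to $p$. Then the disks obtained by cutting $X$ along $\delta$ and along $\delta'$ are equivalent.
\end{proposition}

\begin{proof}
Let $O$ be the path from a curl $k$ to $p$, and $U$ the path from $p'$ to a curl $k'$. They carry only $o$-letters and only $u$-letters, respectively. If $p$ lies on a loop, then $k$ is the curl of that loop and $O$ is empty. The same applies to $p'$. Let $q,q'$ be the ends of $\delta,\delta'$ on the other circle $B$. Let $Y\subset X$ be the rectangle whose corners are $p,p',q',q$ in this order.

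We construct a disk section $W$ that covers $Y$ twice. Replace $Y$ by a lower copy $Y^-$, attached to the rest of $X$ only along $\delta$, and an upper copy $Y^+$, attached only along $\delta'$. Extend $Y^+$ from $p$ by a thin strip that lies above $O$, overhangs it, and ends by covering the monogon of $k$. Dually, extend $Y^-$ from $p'$ by a strip below $U$ and the monogon of $k'$.

The boundary is now doubled along $A$ from $k$ through $p$ and $p'$ to $k'$, and along $B$ from $q'$ to $q$. On each of these two arcs we choose an offset that is first rising and then falling, with one tangle $H$ in between. Here $H$ is a single crossing.

The free sides of $Y^\pm$ along $\delta$ and $\delta'$ have no crossings, because these arcs are clean. The inner side of the strip over $O$ has none, because $O$ carries no $u$-letters. The same holds dually for $U$. All crossings of $W$ other than the two tangles $H$ are copies of crossings of $X$. Hence $W$ is positive.

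Slide the tangle $H$ on $A$ backward until it follows the curl $k$, and delete it by (II). This pulls the upper strip off the monogon, and the strip can then be retracted without changing any crossing. Slide the tangle $H$ on $B$ backward to $q'$. Now $Y^+$ is a tongue over $Y^-$, and we remove it by Lemma~\ref{tongue}.

What remains is $X$ cut along $\delta'$, with the lower strip attached and with the two sides of the cut overlapping as far as a crossing $c$ near $q'$. Slide $c$ along the cut towards $p'$. This is an isotopy because $\delta'$ is clean. If $p'$ lies on a loop, the result is $X$ cut along $\delta'$, with $c$ in the role of $k'$. Otherwise, the result is $X$ cut along $\delta'$ with a tongue attached. The disk $E$ of this tongue is a neighborhood of $U$ and the monogon of $k'$ in the floor graph, and Lemma~\ref{tongue} removes it.

Thus $W$ is equivalent to $X$ cut along $\delta'$. The construction of $W$ is self-dual, with $\delta$ and $\delta'$ interchanged. So $W$ is also equivalent to $X$ cut along $\delta$.
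\end{proof}

Let $Q$ be a section whose components are disks. Suppose that some good crossings form a spanning tree on the set of components. To {\it tie} $Q$ is to attach corner bands at such a set of crossings. The result is a disk.

\begin{corollary}\label{tie}
The class $[Q]$ of the tied section does not depend on the spanning tree.
\end{corollary}

\begin{proof}
It is enough to compare two trees that differ in one crossing. Attaching bands at their union gives an annulus, and the two disks are obtained by cutting it along the cocores of two bands. Each cocore has one end on a loop, and its other end is backward good. Apply Proposition~\ref{exchange}, taking for $p'$ an end on a loop.
\end{proof}

\section{Construction of positive flow-spines from an open book}

\subsection{Standard sections}

A connected section is {\it standard} if all its crossings are curls and every boundary circle has one.

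\begin{lemma}\label{standard}
A standard section is isotopic, as a surface, to a page of an open book. As a section, it is determined by this open book and the numbers of curls on the boundary circles. Every open book occurs, with any prescribed numbers that are at least $2$.
\end{lemma}

\begin{proof}
Let $N$ be a regular neighborhood of the union of the singular set and the monogons. It is a union of solid tori, and the pair $(N,P(S)\cap N)$ depends only on the numbers of curls. By~\eqref{corners}, $P(S)$ meets each boundary torus in a single longitude. For each edge $e$ that is not a loop, this longitude runs forward along $e^-$, backward along $e^0$, and forward along $e^+$.

The floor and ceiling graphs consist of disjoint arcs from $\partial S$ ending in monogons. Hence $N$ removes only a collar from the complementary product $S\times[-\varepsilon,\varepsilon]$. So the surface $R=P(S)\setminus\Int N$ cuts $M\setminus\Int N$ into a product, and it is a page parallel to $S$. The first two assertions follow.

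For the last one, take coordinates $(r,\theta,z)$, with $z\in\mathbb R/\mathbb Z$, on a neighborhood $\{r\le1\}$ of a binding component, the pages being the levels of $\theta$. Let $m\ge2$. Choose a flow transverse to the pages which is generated there by
\begin{equation}\label{linear}
 \frac{\partial}{\partial z}+2\pi(m+1)\frac{\partial}{\partial\theta}.
\end{equation}
The angle $\psi=\theta-2\pi(m+1)z$ is constant on orbits. Take the $m$ meridian disks $\{z=i/m\}$ and the helicoid $\{\psi=-2\pi z,\ r\ge1/2\}$, and resolve their intersection arcs compatibly with the flow. The resulting surface meets $\{r=1\}$ in a curve isotopic along the flow to the boundary of a page, so it extends by a page. Near each point where the boundary of the helicoid pierces a disk, it spirals clockwise and upward. Removing a small hole there gives a curl. There are no other crossings.
\end{proof}

Let $\Sigma$ be the page and $\phi$ the monodromy. We identify $S$ with $\Sigma$, and $R$ with $\Sigma$ by taking lower images. The upper image of an arc $a$ is then $\phi(a)$, with each end slid forward from $e^-$ across $e^0$ to $e^+$.

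If $S$ is a connected normal section, let $\widehat S$ be obtained by attaching corner bands at all crossings that are not curls. An edge of $\widehat S$ that is not a loop either is a middle edge of $S$, or runs along the outer side of exactly one band. In both cases it joins two curls. Thus $\widehat S$ is standard.

\subsection{Cables}

Let $S$ be normal and $n\ge2$. The {\it cable} $C_n(S)$ consists of parallel copies $S_1,\dots,S_n$ of $S$, called {\it layers}, arranged as follows. Each curl is replaced by $K$, and $H$ is inserted on each middle edge. The offset is rising from $K$ to $H$ and falling from $H$ to $K$. Each crossing that is not a curl becomes a grid. By Section~\ref{sectangles}, $C_n(\widehat S)$ is obtained from $C_n(S)$ by attaching corner bands along the diagonals of the grids.

The crossings $12,\dots,1n$ of a tangle $K$ or $L$ are good. We always tie the layers at such a set of crossings.

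\begin{lemma}\label{cable}
If $S$ is a normal disk with at least two curls, then $[C_n(S)]=[S]$.
\end{lemma}

\begin{proof}
In one segment, slide $H$ backward until it follows $K$, and replace $KH$ by $L$. During these moves we tie at the curl of another segment, as Corollary~\ref{tie} allows. After doing this for every segment, the offset is falling everywhere. Tie at one tangle $L$. Then $S_n$, together with its band, is a tongue over $S_{n-1}$. Lemma~\ref{tongue} removes $S_n,S_{n-1},\dots,S_2$ in turn.
\end{proof}

\subsection{Layered systems}

Let $S$ be standard. Curls and middle edges alternate along each boundary circle. We call them {\it sites} and number them consecutively, so that curls are odd and edges are even. For a curl $s$, the {\it port} $(s,j)$ is the loop $u_{jj}o_{jj}$ in its tangle $K$. For an edge $s$, it is the edge between the $o$-letters and the $u$-letters on the $j$-th strand of its tangle $H$.

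For $j<n$, let $R_j$ be the region of $P(C_n(S))$ between the main parts of $S_j$ and $S_{j+1}$. Let $R_n$ be the region between $S_n$ and $S_1$ that comes from $R$. Each of these is a copy of $\Sigma$.

\begin{lemma}\label{ports}
The boundary of $R_j$ runs along the upper wings of the ports of $S_j$ and the lower wings of the ports of the next layer. The order is
\begin{align*}
 &\dots,(2i,j),\ (2i,j+1),\ (2i+1,j+1),\ (2i+1,j),\ (2i+2,j),\dots &&\text{for } j<n,\\
 &\dots,(2i,1),\ (2i+1,1),\ (2i-1,n),\ (2i,n),\ (2i+2,1),\dots &&\text{for } j=n.
\end{align*}
\end{lemma}

\begin{proof}
We follow~\eqref{corners}. The upper wing of strand $j$ runs from $(2i-1,j)$ past $o$-letters to $(2i,j)$.

If $j<n$, it continues at the crossing $(j+1)j$ of $H$ as the lower wing of strand $j+1$. This runs from $(2i,j+1)$ past $u$-letters to $(2i+1,j+1)$. The boundary then returns to $(2i+1,j)$ along the outer wings of the edges $u_{j,j+1}u_{j+1,j+1}$ and $o_{jj}o_{j,j+1}$.

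If $j=n$, it continues at the crossing $1n$ of the next $K$ as the lower wing of strand $1$. This runs through $(2i+2,1)$ and $(2i+3,1)$. The boundary then returns to $(2i+1,n)$ along the outer wings of $u_{n1}u_{11}$ and $o_{nn}o_{n1}$.
\end{proof}

A {\it basis} of $\Sigma$ is a family of disjoint proper arcs that cuts it into one disk. From now on, arcs are considered up to isotopy rel endpoints.

\begin{definition}
A {\it layered system} consists of a basis $\A_j$ of each layer $S_j$, with ends at ports, such that the upper images of $\A_j$ and the lower images of the next basis are disjoint in $R_j$, for $j=1,\dots,n$. We require that some curl site is not used by any layer.
\end{definition}

A layered system is clean. We cut along it and tie at an unused curl site. The equivalence class of the resulting positive flow-spine is the {\it class} of the system. Two operations preserve it.

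The first is {\it exchange}. Replace an arc $a$ of $\A_j$ by an arc $a'$ disjoint from $\A_j$, so that the result is again a layered system. Cutting along all the other arcs and tying gives an annulus. The class is unchanged if $a$ and $a'$, in some order, satisfy the hypothesis of Proposition~\ref{exchange} in this annulus. To check this hypothesis we use three observations.
\begin{itemize}
\item An end that is alone at a curl port lies on a loop.
\item The first end at an edge port is backward good if the preceding curl port of its layer is unused.
\item The last end at an edge port is forward good if the following curl port of its layer is unused.
\end{itemize}

The second operation is {\it insertion}.

\begin{lemma}\label{insert}
Let $h$ be a curl site whose port $(h,1)$ is unused. Inserting a new curl site and a new edge site immediately before $h$, both unused, gives a layered system of the same class.
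\end{lemma}

\begin{proof}
By Lemma~\ref{ports}, only $(h,1)$ changes its position relative to the other old ports. So the result is a layered system. Its word contains an additional $KH$, which we replace by $L$. The first strand $*\,o_{12}\cdots o_{1n}$ of $L$ is followed by the crossing $11$ of $h$, which is still a curl after cutting. Moves (II) therefore delete all crossings of $L$.
\end{proof}

\subsection{Chains}

A {\it path} is a sequence of bases of $\Sigma$ in which consecutive terms are disjoint. A {\it chain} of length $n$ is a path $\A_1,\dots,\A_n$ in which all endpoints are distinct and $\phi(\A_n)$ is disjoint from $\A_1$. We extend it to an infinite path by $\A_{j+n}=\phi^{-1}(\A_j)$.

Given a chain, choose a standard section so that all endpoints lie at distinct edge sites. This gives a layered system. Its class does not depend on the numbers of curls, by Lemma~\ref{insert}, and we call it the class of the chain. With enough curls, every exchange between chains satisfies the hypothesis of Proposition~\ref{exchange}, and so preserves the class.

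The next lemma converts certain layered systems into chains. A {\it triple} is a set of three consecutive sites $2i-1,2i,2i+1$.

\begin{lemma}\label{spread}
Let $n\ge5$. Suppose that the ends of a layered system lie in disjoint triples, each preceded by an unused curl site that lies in no triple. Suppose also that a triple containing more than one end contains no end of layer $3$. Then sliding the ends backward gives a chain of the same class. In this chain, the ends in the layers $4,\dots,n$ that come from one triple are ordered by their former sites, then by increasing layer at an edge site and by decreasing layer at a curl site.
\end{lemma}

\begin{proof}
By insertion, create a long stretch of unused sites before each triple. List the ends in a triple as follows. First take those of layers $1$ and $2$, in their order on $\partial R_1$. Then take the others, in the order stated in the lemma. By Lemma~\ref{ports}, this list agrees with the order on every $\partial R_j$. Indeed, on $\partial R_n$ the ends of layer $1$ in a triple precede those of layer $n$, while $R_2$ and $R_3$ impose no condition between different layers.

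Move the ends one at a time, in this order, to successive edge sites of the stretch. No end passes another on any $\partial R_j$, so each step is an exchange with a parallel arc. The old end $p$ is backward good and the new end $p'$ is forward good. The paths to the curls lie between $p'$ and $p$. Hence each step preserves the class.
\end{proof}

\begin{lemma}\label{paths}
Any two bases are joined by a path. Suppose that two paths have the same length, the same first term and the same last term, and that these two terms are disjoint. Then the paths are related by exchanges in their intermediate terms.
\end{lemma}

\begin{proof}
We use the surgery of~\cite{Hat91}. Let $\G$ be a basis that meets a given path transversely. Starting from an end of an arc $g\in\G$, take the first intersection point, say with $a\in\A_j$. Cut $a$ there and continue both halves along $g$ to the boundary. The two new arcs are disjoint from $\A_{j-1}$, $\A_j$ and $\A_{j+1}$. One of them separates the two copies of $a$ in the disk obtained by cutting along $\A_j$, so it can be exchanged for $a$. This reduces the number of intersections with $\G$, and finitely many steps make all terms disjoint from $\G$. Applied to a single basis, this proves the first assertion.

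For the second, let $\G$ be a parallel copy of the first term, disjoint from both end terms. The surgery leaves the end terms unchanged. Two disjoint bases are related by exchanges within their union, since they are complements of spanning trees in the dual graph of that union. So we can change the intermediate terms of both paths into the same thin parallel copies of $\G$.
\end{proof}

A chain of length $n>r$ is {\it of type} $(\G,r)$ if $\A_r$ is disjoint from $\A_n$, and is isotopic to $\G$ when endpoints are allowed to move. For a suitable type, such chains exist for all large $n$. To construct them, choose $\A_1$, join it by a path to a parallel copy of $\phi^{-1}(\A_1)$, and continue with further parallel copies.

\begin{proposition}\label{unique}
Given two types, there is an $n_0$ such that any two chains of these types with the same length $n\ge n_0$ have the same class.
\end{proposition}

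\begin{proof}
Fix a path $\Z_0,\dots,\Z_s$ with $\Z_s$ disjoint from $\phi^{-1}(\Z_0)$, and put $t=\lfloor n/2\rfloor$. Consider a chain of type $(\G,r)$. After an isotopy of $\Sigma$, we may assume that $\A_r=\G$.

If $n$ is large in terms of $(\G,r)$, there is a path from $\A_r$ to $\A_n$, indexed by $r,\dots,n$, that has $\Z_0,\dots,\Z_s$ in the positions $t,\dots,t+s$. To obtain it, use fixed paths from $\G$ to $\Z_0$ and from $\Z_s$ back to $\G$, pad them with parallel copies, and perturb the endpoints. By Lemma~\ref{paths}, substituting this path into the chain preserves the class.

Do this for both chains. They now agree in the positions $t,\dots,t+s$. Their remaining parts, from position $t+s$ to $t+n$, are paths from $\Z_s$ to $\phi^{-1}(\Z_0)$. Apply Lemma~\ref{paths} once more.
\end{proof}

For an open book $\B$, we write $\PP_n(\B)$ for the class of a chain of length $n$ and of a fixed type. By the proposition, a different choice of type changes $\PP_n(\B)$ for only finitely many $n$.

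\section{Proof of Theorem~\ref{main}}

We prove three properties of $\PP_n(\B)$ and then deduce the theorem. The first shows that the construction recovers the class of a given spine.

\begin{proposition}\label{recover}
Let $S$ be a normal disk with at least two curls, and let $\B$ be the open book of $\widehat S$. Then $\PP_n(\B)=[S]$ for all large $n$.
\end{proposition}

\begin{proof}
For a crossing $k$ of $S$ that is not a curl, let $\delta_k$ be the cocore of its band. It joins a curl site $h_k$ of $\widehat S$ to an edge site $e_k$, and all these sites are distinct. Put the basis $\G=\{\delta_k\}$ in every layer. Cutting $C_n(\widehat S)$ along this layered system gives $C_n(S)$, so its class is $[S]$ by Lemma~\ref{cable}. We change it into a chain in two steps.

\smallskip
{\it Step 1: freeing the ports $(h_k,1)$.}
Consider a segment of $S$ with middle edge $e_0$, followed by letters $u_1\cdots u_m$ and then by a curl $h_{m+1}$. In $\widehat S$, the site $e_i$ immediately precedes $h_{i+1}$ for $0\le i\le m$. The site $h_{m+1}$ is unused. Insert a long stretch before it, and let $f_{m+1}$ be the first new curl site.

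For $i=m,\dots,1$ we proceed as follows. Let $\gamma_i$ be the arc in layer $1$ from $(e_0,1)$ to $(f_{i+1},1)$ that runs in $S$ parallel to the boundary, past the feet of the bands $1,\dots,i$. It is nested inside $\gamma_{i+1},\dots,\gamma_m$. Exchange $\delta_i$ for $\gamma_i$ in layer $1$. Now $(h_i,1)$ is unused, so we insert a long stretch before $h_i$ and call its first curl site $f_i$.

We check that this exchange gives a layered system. In the section cut along the current system, the boundary arc parallel to $\gamma_i$ carries only $u$-letters. Its lower wings therefore lie in one region, and the lower image of $\gamma_i$ can follow them without meeting anything. The upper image of $\gamma_i$ misses the arcs of layer $2$, because $\gamma_i$ is disjoint from $\G$ in $\Sigma$ and ends at other sites. Moreover, $\gamma_i$ separates the two feet of the band $i$, so layer $1$ still has a basis.

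We next check that the class is preserved. Take $p=(e_i,1)$ and $p'=(f_{i+1},1)$. The end $p'$ lies on a loop. Going backward from $p$, we follow the cable of the run of $o$-letters of $S$ that contains $o_i$. We reach a curl at the beginning of that segment at the latest, and we do not pass $p'$. So Proposition~\ref{exchange} applies.

Carry out this step for every segment. All ends then lie in triples, each consisting of an original curl site of $\widehat S$, the next edge site, and the first site of the next stretch. The third site of a triple is used by no layer other than layer $1$.

\smallskip
{\it Step 2: moving layer $3$ out of the triples.}
Let $\delta_k'$ be obtained from $\delta_k$ by sliding its end at $h_k$ backward and its end at $e_k$ forward, to edge sites inside the adjacent stretches. Choose the new ends far apart, so that no two of them pass each other. Since its ends move in opposite directions, $\delta_k'$ is parallel to $\delta_k$ and lies on one side of its copies in the layers $2,3,4$. We may therefore exchange $\delta_k$ for $\delta'_k$ in layer $3$. Proposition~\ref{exchange} applies with $p'=(h_k,3)$ and with $p$ the new end before it.

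Now Lemma~\ref{spread} gives a chain of class $[S]$. The copies of $\delta_k$ in the layers $4,\dots,n$ occur in opposite orders at their two ends, so they are disjoint. Hence this chain is of type $(\G,4)$.
\end{proof}

\begin{proposition}\label{stabilize}
If $\B'$ is a positive stabilization of $\B$, then $\PP_n(\B')=\PP_n(\B)$ for all large $n$.
\end{proposition}

\begin{proof}
Let $\B'$ be obtained by plumbing on the upper side of the page along an arc $a$, and put $\gamma=\phi(a)$. Choose a basis $\A_1$ disjoint from $\gamma$. The construction before Proposition~\ref{unique} gives chains of a fixed type $(\G,r)$, with $r\ge4$, in which $\phi(\A_n)$ is also disjoint from $\gamma$. Realize such a chain on a standard section $S$ with many curls between any two endpoints, including those of $\gamma$.

Regard $\gamma$ as an arc in $R$ between the outer wings of two edges, and perform the finger move inverse to (II) along it. We obtain a normal section $X$ with one new crossing $c$, which occurs in subwords $*\,u_c*$ and $*\,o_c*$.

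We claim that the open book of $\widehat X$ is $\B'$. As a surface, $\widehat X$ is $S$ with a band attached, and the core of this band is parallel to $a$ on the upper side of $S$. So $\widehat X$ is a plumbing of $S$ and an annulus along $a$. It is a fiber surface by Lemma~\ref{standard}, so the annulus is a Hopf band~\cite{Gab83}. The cocore $\delta_c$ is clean. Thus its image under the monodromy becomes disjoint from $\delta_c$ when the ends of the image are slid forward a short distance. For a negative Hopf band this is impossible, since the image would start to the left of the cocore. This proves the claim.

The arcs of the chain remain clean in $C_n(X)$, because their images avoid $\gamma$. Cut along them and tie away from $\gamma$. Slide the tangle $H$ of the segment $*\,o_c$ backward across the grid of $c$. The $n$ remaining crossings of the grid have their $o$-letters on the first strand, immediately before a curl, and (II) deletes them. This retracts the fingers and gives $C_n(S)$ cut along the chain.

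Consequently the layered system $\A_j\cup\{\delta_c\}$ on $C_n(\widehat X)$ has class $\PP_n(\B)$. Modify $\delta_c$ in layer $3$ as in Step~2 above, and apply Lemma~\ref{spread}. The result is a chain for $\B'$ of type $(\G\cup\{\delta_c\},r)$ with the same class.
\end{proof}

\begin{proposition}\label{support}
For all large $n$ and all $P\in\PP_n(\B)$, the contact structure $\xi_P$ is supported by $\B$.
\end{proposition}

\begin{proof}
By Lemma~\ref{sound}, it is enough to find one such $P$. We use the contact form of Thurston and Winkelnkemper~\cite{TW75}. Outside a neighborhood of the binding, its Reeb flow has a return map $\phi$ that is the identity near the boundary. Choose chains of a fixed type for this $\phi$ in which the required disjointness holds literally, and not only up to isotopy. This is possible because an isotopy of a basis can be traced by a finite path of nearby copies. Fix $n$.

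Near the binding the form is $h_1(r)dz+h_2(r)d\theta$, and its Reeb vector field is a positive multiple of $h_2'\,\partial/\partial z-h_1'\,\partial/\partial\theta$. For any $m$, we can choose $h_1$ and $h_2$, without changing the form outside, so that this direction is~\eqref{linear} on a smaller solid torus and the return map shifts $z$ by at most $1/(m+1)$ in the whole neighborhood. The section $S$ constructed in Lemma~\ref{standard} is then a section of this Reeb flow, and so is $C_n(S)$.

Each component of the floor or ceiling graph of $S$ lies in a range of $z$ of length $O(1/m)$. So we can continue each end of the chain to an edge port within such a range, avoiding the floor and ceiling graphs of its layer. The same bound holds for the upper and lower images of the continued part. For large $m$, the ranges belonging to distinct ends are disjoint. The system is therefore clean without any change of the flow. Cutting and tying give a spine in $\PP_n(\B)$ that carries the Reeb flow.
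\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
One implication is Lemma~\ref{sound}. Suppose that $\xi_P$ and $\xi_{P'}$ are isotopic. By Lemma~\ref{normal} and Proposition~\ref{recover}, there are open books $\B$ and $\B'$ of $M$ with $P\in\PP_n(\B)$ and $P'\in\PP_n(\B')$ for all large $n$. They support $\xi_P$ and $\xi_{P'}$ by Proposition~\ref{support}. By Theorem~\ref{thmG}, they are related by finitely many isotopies, positive stabilizations and destabilizations. Choose $n$ so large that Proposition~\ref{stabilize} applies at every step. Then $\PP_n(\B)=\PP_n(\B')$, so $P$ and $P'$ are equivalent.
\end{proof}

We end with the combinatorial form of the theorem. A {\it Gauss word} is a cyclic word in which each of $u_1,o_1,\dots,u_v,o_v$ occurs once, where $v\ge1$, up to renumbering. We call it {\it closed} if the rule~\eqref{corners} joins the wings of its edges into exactly $v+1$ cycles.

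\begin{corollary}\label{cor}
Closed, connected contact $3$-manifolds up to coorientation-preserving contactomorphism correspond bijectively to closed Gauss words up to the equivalence relation generated by {\rm(I)} and {\rm(II)} among closed words. Neither rule can be omitted.
\end{corollary}

\begin{proof}
Attaching a disk along each cycle of wings gives a branched special polyhedron with vertices of $\ell$-type, which thickens uniquely to an oriented $3$-manifold~\cite{BP97}. The flow is tangent to the boundary of this manifold along one circle. Every component of the floor and ceiling graphs reaches this circle, so the boundary is connected. If there are $w$ cycles, its Euler characteristic is $2(w-v)$. Thus the closed words are exactly the words of positive flow-spines. The bijection now follows from Theorem~\ref{main} and the surjectivity proved in~\cite{IIKN2}, which also follows from Proposition~\ref{support}.

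The closed word $u_1o_1$ admits neither (I) nor its inverse, but it is equivalent to $u_1o_1u_2o_2$. The closed word $u_1o_2u_2o_1$ has no curl, so it admits neither (II) nor its inverse, but the inverse of (I) changes it.
\end{proof}

\end{document}
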